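\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Om}{\Omega}
\newcommand{\ze}{\zeta}
\newcommand{\de}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\gS}{\mathscr{S}_\Omega}
\newcommand{\gP}{\mathscr{P}_\Omega}
\newcommand{\hR}{\hat{\mathscr{R}}_\Omega}
\newcommand{\tR}{\tilde{\mathscr{R}}_\Omega}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Convolving resurgent functions one factor at a time}
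\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sauzin's bound for the convolution product of $n$
holomorphic germs whose singularities lie in a closed discrete additive
semigroup of~$\C$. The proof is an induction on~$n$, made possible by a family
of sets on which two germs can be convolved with no loss of domain. It uses
only one-dimensional integrals along explicit paths. It slightly improves the
constants, and it yields the stability under convolution on the way.
\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

Resurgence theory was created by J.~\'Ecalle \cite{Eca81} to analyse the
divergent series produced by local dynamical systems and by differential or
difference equations. Such a series is studied through its image under the
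formal Borel transform
\[
\cB\colon \sum_{n\ge0}a_nz^{-n-1}\longmapsto\sum_{n\ge0}a_n\frac{\ze^n}{n!}.
\]
This image is required to converge near~$0$ and to have an analytic
continuation, usually multivalued, with isolated singularities. The product of
two series corresponds to the convolution
\begin{equation}\label{eqconv}
\hat\ph*\hat\psi(\ze)=\int_0^\ze\hat\ph(\xi)\,\hat\psi(\ze-\xi)\,\dd\xi,
\end{equation}
a formula valid in any disc centred at~$0$ in which both germs are holomorphic.
To substitute a resurgent series into a convergent power series, one therefore
has to bound $\hat\ph_1*\cdots*\hat\ph_n$ on all the sheets of its analytic
continuation, with an explicit dependence on~$n$.

Suppose that the singularities are confined to a closed discrete set~$\Om$ with
$\Om+\Om\subset\Om$. For two factors, \'Ecalle's idea is to replace the segment
in~\eqref{eqconv} by a path symmetric about its midpoint. Detailed proofs of the
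stability under convolution were given by Y.~Ou \cite{Ou10} for
$\Om=\omega\mathbb{Z}$ and by D.~Sauzin \cite{Sau13} in general. The recent
work of N.~Nikolaev \cite{Nik26} describes the geometry of the two-factor
problem on general Riemann surfaces.

The bound for $n$ factors, recalled below as Theorem~\ref{thmmain}, is the main
result of \cite{Sau15}, where an earlier attempt \cite{CNP93} is also discussed.
Its proof deforms an $n$-simplex by the flow of a Lipschitz vector field,
justifies the resulting integral formula by the theory of currents, and then
estimates an $n\times n$ Jacobian determinant. The extensions to endlessly
continuable germs \cite{KS20} and to convolutions indexed by trees \cite{Kam16}
also deform a multiple integral. There is a reason for handling all the factors
at once: the two-factor case of Theorem~\ref{thmmain} controls a product on one
compact set by its factors on a larger one, so iterating it leads to sets which
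grow with~$n$.

The aim of this article is to remove this loss of domain, so that induction
on~$n$ becomes possible. No result on convolution from the works above is
assumed. The plan is the following:
\begin{enumerate}[--]
\item Section~\ref{secstate} contains the definitions, Sauzin's theorem and its
loss-free version, Theorem~\ref{thmchain}.
\item Section~\ref{secappl} draws a consequence for nonlinear operations.
\item Sections~\ref{secpath}--\ref{secest} contain the proofs of both theorems.
\end{enumerate}

Our method is to reach a point by $N$ straight steps, each at most half as long
as the current distance to~$\Om$. Every step of~$\ze$ is shared between~$\xi$
and $\ze-\xi$ in proportion to their distances to~$\Om$. Since the distance
to~$\Om$ is subadditive, both shares are again steps of the permitted size.
Hence, if $\ze$ can be reached in $N$ steps, so can every point of its
integration path.

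The sharing rule is Sauzin's. Our recursion~\eqref{eqrec} is the Euler scheme
for the vector field of \cite[\S6.2]{Sau13}, itself inspired by \cite{CNP93},
and the distance to~$\Om$ and its subadditivity are used in \cite[\S7]{Sau15}.
Steps proportional to the distance to the boundary are familiar from Harnack
chains and from the quasihyperbolic metric \cite{GP76}. What we add is the
invariance just described, the induction which it permits, and the observation
that finitely many Euler steps suffice, so that no differential equation has to
be solved.

%=====================================================================
\section{$\Om$-continuable germs and bounds for their convolution}
\label{secstate}
%=====================================================================

Throughout, $\Om\neq\{0\}$ is a closed discrete subset of~$\C$ with $0\in\Om$
and $\Om+\Om\subset\Om$. We write $\D_r=\{\xi\in\C : |\xi|<r\}$ and
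\[
\rho=\min\{|\omega| : \omega\in\Om\setminus\{0\}\}.
\]

We use the setting of \cite[\S2]{Sau15}. Let $\gP$ consist of the constant path
at~$0$ and of the paths $\gamma\colon[0,1]\to\C$ which start at~$0$ and
avoid~$\Om$ for $t>0$. A function holomorphic in~$\D_\rho$ is called
\emph{$\Om$-continuable} if it continues analytically along every path
of~$\gP$. The space of these functions is denoted by~$\hR$.

The homotopy classes in~$\gP$, with fixed endpoints, form a Riemann
surface~$\gS$, and $\hR$ is identified with the space of holomorphic functions
on~$\gS$. The class of the constant path is denoted by~$0_\Om$. The endpoint map
$\ze\in\gS\mapsto\dot\ze\in\C$ is a local biholomorphism (a dot always denotes
this projection, never a derivative). A path of $\C\setminus\Om$ can be lifted
from any point above its initial point, and the length of a path of~$\gS$ is
that of its projection. The classes of line segments make up the
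\emph{principal sheet}, which projects biholomorphically onto the complement of
the half-lines $\omega[1,+\infty)$, $\omega\in\Om\setminus\{0\}$.

\begin{nota}
For $\ze\in\gS$, let
\[
\eta(\ze)=\dist(\dot\ze,\Om),\qquad
R_\Om(\ze)=\begin{cases}
\dist(\dot\ze,\Om\setminus\{0\}) & \text{on the principal sheet,}\\
\eta(\ze) & \text{elsewhere.}
\end{cases}
\]
Thus $\eta\le R_\Om$, and $\eta$ vanishes only at~$0_\Om$. For $\de,L>0$, let
$\cK_{\de,L}$ be the set of endpoints of the paths of~$\gS$ which start
at~$0_\Om$, have length at most~$L$, and along which $R_\Om\ge\de$.
\end{nota}

The sets $\cK_{\de,L}$ are compact and exhaust~$\gS$. Here is the result to be
proved, with its original constants.

\begin{thm}[Sauzin]\label{thmmain}
Given $0<\de<\rho$ and $L>0$, put
\[
C=\rho\,\ee^{3+6L/\de},\qquad
\de'=\tfrac12\rho\,\ee^{-2-4L/\de},\qquad
L'=L+\tfrac{\de}{2}.
\]
All $\hat\ph_1,\ldots,\hat\ph_n\in\hR$, $n\ge1$, satisfy
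\[
\max_{\cK_{\de,L}}|\hat\ph_1*\cdots*\hat\ph_n|
\le\frac2\de\cdot\frac{C^n}{n!}\,\prod_{j=1}^n\max_{\cK_{\de',L'}}|\hat\ph_j|.
\]
\end{thm}

We shall derive it from an inequality with the same set on both sides.

\begin{nota}
For $\ze\in\gS$ and $w\in\C$, we write $\ze+w$ for the endpoint of the lift
from~$\ze$ of the segment $[\dot\ze,\dot\ze+w]$, when this lift exists. It does
exist if $w=0$ or $|w|<\eta(\ze)$. Since the projection is a local
biholomorphism, $(\ze,w)\mapsto\ze+w$ is a holomorphic map on an open subset of
$\gS\times\C$. We denote by~$B$ the closed disc $|\dot\ze|\le\rho/2$ of the
principal sheet. Note that $\eta(\ze)=|\dot\ze|$ on~$B$.
\end{nota}

\begin{Def}
Let $N\ge1$. An \emph{$N$-chain} is a sequence $c=(\ze_0,\ldots,\ze_N)$
in~$\gS$ such that
\[
\ze_0\in B\setminus\{0_\Om\},\qquad
\ze_{k+1}=\ze_k+w_k\quad\text{with}\quad|w_k|\le\tfrac12\eta(\ze_k)
\qquad(0\le k<N).
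\]
Its \emph{length} is $\ell(c)=|\dot\ze_0|+|w_0|+\cdots+|w_{N-1}|$. For $L>0$,
the set $\cH_{N,L}$ consists of~$0_\Om$ and of the endpoints~$\ze_N$ of all
$N$-chains of length at most~$L$.
\end{Def}

Along a chain we have $\eta(\ze_{k+1})\ge\frac12\eta(\ze_k)>0$.

\begin{thm}\label{thmchain}
The space $\hR$ is stable under convolution. Moreover, let $N\ge1$, $L>0$ and
$M=(3/2)^NL$. All $\hat\ph_1,\ldots,\hat\ph_n\in\hR$, $n\ge1$, satisfy
\begin{equation}\label{ineqchain}
\sup_{\cH_{N,L}}|\hat\ph_1*\cdots*\hat\ph_n|
\le\frac{M^{n-1}}{(n-1)!}\,\prod_{j=1}^n\sup_{\cH_{N,L}}|\hat\ph_j|.
\end{equation}
\end{thm}

The two families of sets are related by the next lemma, which is proved in
Section~\ref{secest}.

\begin{lem}\label{lemcomp}
Let $N\ge1$ and $L>0$.
\begin{enumerate}[(i)]
\item If $0<\de<\rho$ and $N\ge4L/\de$, then $\cK_{\de,L}\subset\cH_{N,L}$.
\item With $\de_N=2^{-N-1}\rho$, one has $\cH_{N,L}\subset\cK_{\de_N,L}$.
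\end{enumerate}
\end{lem}

%=====================================================================
\section{Application to nonlinear operations}\label{secappl}
%=====================================================================

The \emph{$\Om$-resurgent series} are the elements of
$\tR=\C\oplus\cB^{-1}(\hR)$. They form a Fr\'echet space for the convergence of
the constant terms together with the locally uniform convergence on~$\gS$ of the
Borel transforms. In \cite[\S3]{Sau15}, their stability under substitution,
implicit functions and composition is deduced from Theorem~\ref{thmmain}. We
only record that Theorem~\ref{thmchain} provides explicit algebra norms for such
arguments.

\begin{cor}
The topology of~$\tR$ is defined by the norms
\[
\|a+\cB^{-1}\hat\ph\|_{N,L}=|a|+(3/2)^NL\,\sup_{\cH_{N,L}}|\hat\ph|,
\]
and each of them is submultiplicative. If $\tilde\ph\in\tR$ has no constant
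term, then
\[
\|\tilde\ph^n\|_{N,L}\le\frac{\|\tilde\ph\|_{N,L}^n}{(n-1)!}\qquad(n\ge1),
\]
and $\sum a_n\tilde\ph^n$ converges in~$\tR$ whenever $\sum a_nw^n$ has a
positive radius of convergence.
\end{cor}

\begin{proof}
The first assertion follows from Lemma~\ref{lemcomp}. The product of
$a+\cB^{-1}\hat\ph$ and $b+\cB^{-1}\hat\psi$ is
$ab+\cB^{-1}(a\hat\psi+b\hat\ph+\hat\ph*\hat\psi)$, so~\eqref{ineqchain} with
$n=2$ gives submultiplicativity. The bound on powers is~\eqref{ineqchain} with
equal factors. It makes $\sum a_n\tilde\ph^n$ absolutely convergent for each
norm.
\end{proof}

%=====================================================================
\section{Construction of symmetric paths adapted to a chain}\label{secpath}
%=====================================================================

The stability of~$\Om$ under addition enters the proof only through the
inequality
\begin{equation}\label{ineqsub}
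\dist(\xi_1+\xi_2,\Om)\le\dist(\xi_1,\Om)+\dist(\xi_2,\Om),
\qquad\xi_1,\xi_2\in\C,
\end{equation}
which is obtained by adding points of~$\Om$ nearest to~$\xi_1$ and~$\xi_2$.

Fix an $N$-chain $c=(\ze_0,\ldots,\ze_N)$ with steps $w_0,\ldots,w_{N-1}$. For
$s\in[0,1]$, start from $x_0(s)=0_\Om+s\dot\ze_0$ and set
\begin{equation}\label{eqrec}
\theta_k(s)=\frac{\eta(x_k(s))}{\eta(x_k(s))+\eta(x_k(1-s))},
\qquad
x_{k+1}(s)=x_k(s)+\theta_k(s)\,w_k.
\end{equation}

\begin{prop}\label{proppath}
These formulas define paths $x_k\colon[0,1]\to\gS$ and Lipschitz functions
$\theta_k\colon[0,1]\to[0,1]$, for $0\le k\le N$, with the following properties.
\begin{enumerate}[(i)]
\item $x_k(0)=0_\Om$, \ $x_k(1)=\ze_k$ \ and \
$\dot x_k(s)+\dot x_k(1-s)=\dot\ze_k$.
\item $\dot x_k$ is Lipschitz with constant $\Lambda_k=(3/2)^k|\dot\ze_0|$.
\item $\theta_k(0)=0$, \ $\theta_k(s)+\theta_k(1-s)=1$ \ and \
$\theta_k(s)\,\eta(\ze_k)\le\eta(x_k(s))$.
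\item For $0<s\le1$, the sequence $c_s=(x_0(s),\ldots,x_N(s))$ is an $N$-chain,
and
\[
\ell(c_s)\le\ell(c)-(1-s)|\dot\ze_0|.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The path $x_0$ satisfies (i) and (ii). Suppose that $x_k$ does. By (i)
and~\eqref{ineqsub}, the denominator in~\eqref{eqrec} is at least
$\eta(\ze_k)>0$. So $\theta_k$ is well defined and satisfies~(iii).

Put $a=\eta(x_k(s))$ and $b=\eta(x_k(1-s))$, and let $a_*,b_*$ be the
corresponding values at another point~$s_*$. By~(ii), $|a-a_*|$ and $|b-b_*|$
are at most $\Lambda_k|s-s_*|$, whence
\begin{equation}\label{ineqlip}
|\theta_k(s)-\theta_k(s_*)|
=\frac{|(a-a_*)b_*-(b-b_*)a_*|}{(a+b)(a_*+b_*)}
\le\frac{\Lambda_k}{\eta(\ze_k)}\,|s-s_*|.
\end{equation}

If $k<N$, then $|w_k|\le\frac12\eta(\ze_k)$ and (iii) give
\begin{equation}\label{ineqstep}
|\theta_k(s)\,w_k|\le\tfrac12\eta(x_k(s)).
\end{equation}
Thus $x_{k+1}$ is well defined and continuous. It satisfies (i) by the two
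identities in~(iii). By~\eqref{ineqlip}, its projection is Lipschitz with
constant $\Lambda_k+\frac12\Lambda_k=\Lambda_{k+1}$. This proves (i)--(iii) by
induction on~$k$.

For $s>0$ we have $x_0(s)\in B\setminus\{0_\Om\}$, so~\eqref{ineqstep} says that
$c_s$ is an $N$-chain. Its length is $s|\dot\ze_0|+\sum_k\theta_k(s)|w_k|$, and
(iv) follows from $\theta_k\le1$.
\end{proof}

%=====================================================================
\section{Analytic continuation of the convolution along a chain}\label{seccont}
%=====================================================================

\begin{prop}\label{propcont}
If $\hat\ph,\hat\psi\in\hR$, then $\hat\ph*\hat\psi\in\hR$. For every $N$-chain,
with the notation of Section~\ref{secpath},
\begin{equation}\label{eqformula}
\hat\ph*\hat\psi(\ze_N)
=\int_0^1\hat\ph\big(x_N(s)\big)\,\hat\psi\big(x_N(1-s)\big)\,\dot x_N'(s)\,\dd s.
\end{equation}
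\end{prop}

\begin{proof}
Fix a chain. For $0\le k\le N$ and $|w|<\eta(\ze_k)$, set
\[
F_k(w)=\int_0^1\hat\ph\big(x_k(s)+\theta_k(s)w\big)\,
\hat\psi\big(x_k(1-s)+\theta_k(1-s)w\big)\,
\big(\dot x_k'(s)+\theta_k'(s)w\big)\,\dd s.
\]
By Proposition~\ref{proppath}(iii), the number $\theta_k(s)w$ is either zero or
of modulus less than $\eta(x_k(s))$. So the first two factors are well defined,
continuous in $(s,w)$ and holomorphic in~$w$. The derivatives $\dot x_k'$ and
$\theta_k'$ exist almost everywhere and are bounded. Hence $F_k$ is holomorphic
in $\D_{\eta(\ze_k)}$.

\medskip
\noindent\textbf{(a)} \emph{We have $F_0(w)=\hat\ph*\hat\psi(\dot\ze_0+w)$.}
Indeed, $\eta(x_0(s))=s|\dot\ze_0|$, so $\theta_0(s)=s$. Thus $F_0(w)$ is the
integral~\eqref{eqconv} along the segment $[0,\dot\ze_0+w]\subset\D_\rho$.

\medskip
\noindent\textbf{(b)} \emph{For $k<N$ and $w$ small, we have
$F_k(w_k+w)=F_{k+1}(w)$.}
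The set
\[
Z=\{(\xi_1,\xi_2)\in\gS\times\gS : \dot\xi_1+\dot\xi_2=\dot\ze_{k+1}+w\}
\]
is a one-dimensional complex manifold with local coordinate~$\dot\xi_1$, and
$\beta=\hat\ph(\xi_1)\hat\psi(\xi_2)\,\dd\dot\xi_1$ is a holomorphic $1$-form on
it.\footnote{This way of viewing the convolution integral is developed
systematically in \cite{Nik26}.}
For $\tau\in[0,1]$, put
\[
y_\tau(s)=x_{k+1}(s)+\big((1-\tau)\theta_k(s)+\tau\theta_{k+1}(s)\big)w,
\qquad
\Gamma_\tau(s)=\big(y_\tau(s),\,y_\tau(1-s)\big).
\]
Since the range of~$x_{k+1}$ is compact, for small~$w$ these points are well
defined and continuous in $(\tau,s)$. By Proposition~\ref{proppath}(i)
and~(iii), each $\Gamma_\tau$ is a path of~$Z$ from $(0_\Om,\ze_{k+1}+w)$ to
$(\ze_{k+1}+w,0_\Om)$. Cauchy's theorem for homotopic paths therefore gives
$\int_{\Gamma_0}\beta=\int_{\Gamma_1}\beta$. The second integral is
$F_{k+1}(w)$. The first is $F_k(w_k+w)$, because
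\[
y_0(s)=x_k(s)+\theta_k(s)(w_k+w)
\qquad\text{when } |w|<\tfrac12\eta(\ze_k).
\]
This identity is trivial for $s=0$. For $s>0$ it holds because all the segments
involved lie in the open disc of centre $\dot x_k(s)$ and radius $\eta(x_k(s))$,
which misses~$\Om$.

\medskip
\noindent\textbf{(c)} Let $\gamma\in\gP$ be non-constant. Choose $t_0\in(0,1)$
with $\gamma([0,t_0])\subset\D_{\rho/2}$, and let $d>0$ be the distance from
$\gamma([t_0,1])$ to~$\Om$. Choose $t_0<t_1<\cdots<t_N=1$ so that each arc
$\gamma([t_k,t_{k+1}])$ has diameter at most $d/2$. The values~$\ze_k$ at the
times~$t_k$ of the lift of~$\gamma$ form a chain, and the $k$th arc lies in the
disc $\dot\ze_k+\D_{\eta(\ze_k)}$. By (a) and~(b), the functions
$\xi\mapsto F_k(\xi-\dot\ze_k)$ on these discs continue $\hat\ph*\hat\psi$
along~$\gamma$. Hence $\hat\ph*\hat\psi\in\hR$.

For an arbitrary chain, (a), (b) and the identity theorem now give
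$\hat\ph*\hat\psi(\ze_k+w)=F_k(w)$ successively for $k=0,\ldots,N$.
Formula~\eqref{eqformula} is the case $k=N$, $w=0$.
\end{proof}

%=====================================================================
\section{Estimates}\label{secest}
%=====================================================================

\begin{proof}[Proof of Theorem~\ref{thmchain}]
Stability is part of Proposition~\ref{propcont}. Put $\lambda=(3/2)^N$ and
$A_j=\sup_{\cH_{N,L}}|\hat\ph_j|$. We show by induction on~$n$ that every
$N$-chain $c=(\ze_0,\ldots,\ze_N)$ of length at most~$L$ satisfies
\begin{equation}\label{ineqind}
|\hat\ph_1*\cdots*\hat\ph_n(\ze_N)|
\le A_1\cdots A_n\,\frac{(\lambda\,\ell(c))^{n-1}}{(n-1)!}.
\end{equation}
For $n=1$ this is the definition of~$A_1$. Assume it for~$n$, and
apply~\eqref{eqformula} with $\hat\ph=\hat\ph_1*\cdots*\hat\ph_n$ and
$\hat\psi=\hat\ph_{n+1}$. Write $r=|\dot\ze_0|$ and $\ell=\ell(c)$, so that
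$0<r\le\ell$.

By Proposition~\ref{proppath}(iv), for $0<s<1$ the induction hypothesis applies
to the chain~$c_s$, which ends at~$x_N(s)$, and the point $x_N(1-s)$ belongs
to~$\cH_{N,L}$. By Proposition~\ref{proppath}(ii), $|\dot x_N'|\le\lambda r$
almost everywhere. Therefore
\begin{align*}
|\hat\ph_1*\cdots*\hat\ph_{n+1}(\ze_N)|
&\le A_1\cdots A_{n+1}\,\lambda^n
\int_0^1\frac{\big(\ell-(1-s)r\big)^{n-1}}{(n-1)!}\,r\,\dd s\\
&=A_1\cdots A_{n+1}\,\lambda^n\,\frac{\ell^n-(\ell-r)^n}{n!}
\le A_1\cdots A_{n+1}\,\frac{(\lambda\ell)^n}{n!}.
\end{align*}
This proves~\eqref{ineqind}, and hence the bound~\eqref{ineqchain} at every
point other than~$0_\Om$. At~$0_\Om$ the bound is trivial if $n=1$, and the
convolution product vanishes if $n\ge2$.
\end{proof}

It remains to return to the sets $\cK_{\de,L}$.

\begin{proof}[Proof of Lemma~\ref{lemcomp}]
(i) Let $\ze\in\cK_{\de,L}\setminus\{0_\Om\}$. If $\ze\in B$, it is the endpoint
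of a constant chain, of length $|\dot\ze|\le L$. Otherwise, take a path
from~$0_\Om$ to~$\ze$ as in the definition of $\cK_{\de,L}$ and cut it at the
last time it lies in~$B$. The cutting point~$\ze_0$ has $|\dot\ze_0|=\rho/2$,
and the remaining part has length at most $L-|\dot\ze_0|$.

On this part we have $\eta\ge\de/2$. Indeed, at a point~$\xi$ off the principal
sheet, $\eta(\xi)=R_\Om(\xi)\ge\de$. At a point~$\xi$ of the principal sheet,
\[
\eta(\xi)=\min\{|\dot\xi|,R_\Om(\xi)\}\ge\min\{\rho/2,\de\}\ge\de/2.
\]
Divide this part into $N$ arcs of equal length, by points
$\ze_0,\ldots,\ze_N=\ze$. The arc starting at~$\ze_k$ has length at most
$L/N\le\de/4\le\frac12\eta(\ze_k)$, so its projection stays in
$\dot\ze_k+\D_{\eta(\ze_k)}$. Hence $\ze_{k+1}=\ze_k+w_k$, with $|w_k|$ at most
the length of the arc. We have obtained an $N$-chain of length at most~$L$.

\medskip
(ii) Clearly $0_\Om\in\cK_{\de_N,L}$. Given an $N$-chain~$c$, the polygonal path
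through $0_\Om,\ze_0,\ldots,\ze_N$ has length~$\ell(c)$, and we check that
$R_\Om\ge\de_N$ on it. Its first side lies in~$B$, and a step starting in~$B$
has length at most~$\rho/4$. So every side which starts in~$B$ stays in the
principal sheet above $\overline{\D}_{3\rho/4}$, where
$R_\Om\ge\rho/4\ge\de_N$.

If some vertex lies outside~$B$, the first such vertex~$\ze_m$ satisfies
$\rho/2<|\dot\ze_m|\le3\rho/4$, whence $\eta(\ze_m)\ge\rho/4$. At most $N-1$
sides follow it, and along each of them $\eta$ remains at least half of its
initial value. On these sides, therefore,
$R_\Om\ge\eta\ge2^{-(N-1)}\rho/4=\de_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $u=L/\de$, $N=\lceil4u\rceil$ and $M=(3/2)^NL$. Theorem~\ref{thmchain} and
Lemma~\ref{lemcomp} give
\begin{equation}\label{ineqbetter}
\max_{\cK_{\de,L}}|\hat\ph_1*\cdots*\hat\ph_n|
\le\frac{M^{n-1}}{(n-1)!}\,\prod_{j=1}^n\max_{\cK_{\de_N,L}}|\hat\ph_j|.
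\end{equation}
Since $N\le4u+1$, we have $\de_N\ge2^{-2-4u}\rho\ge\de'$, so
$\cK_{\de_N,L}\subset\cK_{\de',L'}$. Since $L\le\rho u\le\rho\,\ee^u$ and
$3/2\le\ee^{1/2}$, we also have
\[
2M\le3L\,(3/2)^{4u}\le3\rho\,\ee^{3u}\le C.
\]
Finally, $n\le2^{n-1}$ and $\de\le C$ yield
\[
\frac{M^{n-1}}{(n-1)!}\le\frac{(2M)^{n-1}}{n!}\le\frac{C^{n-1}}{n!}
\le\frac2\de\cdot\frac{C^n}{n!}.\qedhere
\]
\end{proof}

\begin{rem}
Inequality~\eqref{ineqbetter} is slightly stronger than Theorem~\ref{thmmain};
in particular, the length~$L$ need not be increased. In \cite{Sau15}, the
passage from~$L$ to~$L'$ and the factor $2/\de$ come from estimating
$1*\hat\ph_1*\cdots*\hat\ph_n$ first and then differentiating, a step which is
not needed here.
\end{rem}

\end{document}
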